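\documentclass[11pt]{amsart}
\usepackage[a4paper,left=27mm,right=27mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fp}{\mathfrak{p}}
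\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\susp}{susp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}

\title{Constant families of non-noetherian t-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Abramovich--Polishchuk constant family exists for every bounded t-structure on a smooth projective variety $X$ if and only if $\dim X\leq 1$. In every higher dimension we find a bounded t-structure which cannot be extended over any affine base of positive dimension, by this or any other construction.

For an arbitrary t-structure, we prove that the existence of the constant family depends only on the dimension of the base, and that no other construction gains more than one dimension. We compute the threshold for all perverse coherent t-structures. Finally, by gluing along a phantom, we obtain a t-structure which has all constant families but is not close to noetherian.
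\end{abstract}

\maketitle

\section{Introduction}

This paper is about the base change of t-structures whose hearts are not noetherian.

Constant families of t-structures go back to Abramovich and Polishchuk \cite{AP06}.
Starting from a bounded t-structure with noetherian heart on $D^b(X)$, where $X$ is a smooth projective variety, they produced a t-structure on $D^b(X\times S)$ which is local over the base $S$.
It gives meaning to flat families of objects in the heart, and it underlies the construction of moduli spaces of Bridgeland semistable objects \cite{Tod08,BLMNPS21}.

Polishchuk \cite{Pol07} weakened the hypothesis: the t-structure only has to be \emph{close to noetherian}, that is, one tilt away from a noetherian one.
A hypothesis of this kind remains in the relative theory of Bayer, Lahoz, Macr\`i, Nuer, Perry and Stellari \cite[Section 5]{BLMNPS21}.
On quasi-coherent complexes the construction makes sense for every t-structure, and the hypothesis serves to show that the truncation functors preserve coherence.

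Natural t-structures need not come with a noetherian neighbour.
This is the situation for the perverse coherent t-structures of \cite{AB10,Kas04}, among them Bayer's large volume limit \cite{Bay09}, and for the t-structures which Kuznetsov, Liu and Perry \cite{KLP26} recently constructed on phantom categories.
Three questions arise which, to our knowledge, have not been answered:
\begin{enumerate}
\item Does the construction work for \emph{every} bounded t-structure?
\item Where it fails, can a \emph{different} construction replace it?
\item Is Polishchuk's condition \emph{necessary}?
\end{enumerate}
The first is an analogue, for hearts in $D^b(X)$, of the question whether a polynomial ring over a coherent ring is coherent. For rings, Soublin \cite{Sou70} gave a negative answer.

The questions are local on $S$, so we take $S$ to be a smooth affine variety.
To make the second one precise, we ask as little as possible.
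We call a t-structure on $D^b(X\times S)$ an \emph{extension} of the given one if pulling back from $X$ and restricting to the closed fibres are right t-exact (Definition \ref{def:main}).
The constant family, when it exists, is an extension.

For the first question we use perverse coherent t-structures.
A perversity may jump by at most one along a divisor.
However, a divisor in a subvariety of $X\times S$ can project to a locus of higher codimension, as the exceptional divisor of a blow-up does.
We combine this with a variant (Lemma \ref{lem:obstruction}) of the weak Cousin condition of Alonso, Jerem\'ias and Saor\'in \cite{AJS10}.

For the second question we work with an arbitrary t-structure.
We truncate a graded complex on $X\times\bA^{d+1}$ by attaching one free object in each degree.
If an extension exists, then all the attached objects together form a direct summand of a single object of $D^b(X)$, and so the process stops (Proposition \ref{prop:graded}).

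For the third question we glue.
Bunnett and Rinc\'on-Hidalgo \cite[Section 4.2]{BR21} extend a heart from an admissible subcategory by gluing with a large shift, and they show that recollement commutes with base change.
We apply these two techniques to the t-structure of \cite{KLP26} on Krah's phantom \cite{Kra24}.
Altogether we get the following answers.

\begin{theorem}[Theorems \ref{thm:dimension}, \ref{thm:rigidity}, \ref{thm:curves}, \ref{thm:perverse}, \ref{thm:noextension} and \ref{thm:phantom}]\label{thm:main}
Let $X$ be a smooth projective variety over $\CC$, and let $S$ range over the smooth affine varieties.
\begin{enumerate}
\item If $\dim X\leq 1$, then every bounded t-structure on $D^b(X)$ has a constant family over every $S$. If $\dim X\geq 2$, then some bounded t-structure on $D^b(X)$ has no extension over any $S$ of positive dimension.
\item For every t-structure on $D^b(X)$ there is a $\nu\in\ZZ_{\geq0}\cup\{\infty\}$ such that the constant family over $S$ exists if and only if $\dim S\leq\nu$. There is no extension over $S$ if $\dim S\geq\nu+2$. Every value $0\leq\nu\leq\dim X-2$ is attained by a bounded t-structure.
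\item If $X$ is the blow-up of $\PP^2$ in ten general points, then some bounded t-structure on $D^b(X)$ has $\nu=\infty$ and is not close to noetherian.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:perverse} gives a formula for $\nu$ for every perverse coherent t-structure.
For instance, if $\dim X\geq4$, then the t-structure of the large volume limit has constant families over curves but not over surfaces, and it has no extension over a threefold (Corollary \ref{cor:largevolume}).

In all our examples a finite value of $\nu$ is at most $\dim X-2$. We do not know whether this holds in general.

\subsection*{Layout}
Section 2 fixes the definitions and states the results which we quote.
Section 3 treats arbitrary t-structures: we introduce $\nu$, compare constant families with extensions and study gluing.
In Section 4 we turn to curves, perverse coherent t-structures and phantoms.

\subsection*{Notation and conventions}
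The ground field is $\CC$ and varieties are irreducible.
Throughout, $X$ is a smooth projective variety, and a \emph{base} is a smooth affine variety $S$.
We write $p$ and $q$ for the projections from $X\times S$ to $X$ and to $S$, and $i_s\colon X\to X\times S$ for the fibre over a closed point $s$.
A morphism of bases and its product with $X$ are denoted by the same letter.
Functors between derived categories are derived, and $(D^{\leq0},D^{\geq0})$ is the standard t-structure.
The dimension and codimension of a scheme point are those of its closure, and $F_x$ is the stalk of $F$ at $x$.

\section{Preliminaries}

\subsection{Aisles}

For a class $\cU$ of objects in a triangulated category $\cD$, let $\cU^\perp$ consist of the objects $V$ with $\Hom(U,V)=0$ for all $U\in\cU$.
Let $\susp(\cU)$ be the smallest full subcategory which contains $\cU[n]$ for all $n\geq0$ and is closed under extensions and direct summands.

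\begin{definition}
A strictly full subcategory $\cU\subseteq\cD$ with $\cU[1]\subseteq\cU$ is an \emph{aisle} if every $F\in\cD$ fits into a triangle $U\to F\to V$ with $U\in\cU$ and $V\in\cU^\perp$.
We call $U\to F$ the \emph{truncation} of $F$.
\end{definition}

Aisles are the connective parts of t-structures, and we specify a t-structure by its aisle.
An aisle is the left orthogonal of $\cU^\perp$, so $\susp(\cU)=\cU$.
Every morphism from an object of $\cU$ to $F$ factors uniquely through the truncation.
Conversely, if $\cU=\susp(\cU)$ and the inclusion of $\cU$ has a right adjoint, then $\cU$ is an aisle \cite{KV88}.
In particular, an aisle in an admissible subcategory of $D^b(X)$ is also an aisle in $D^b(X)$.

The \emph{heart} of $\cU$ is $\cU\cap\cU[1]^\perp$.
The aisle is \emph{bounded} if every object lies in $\cU[-n]\cap\cU[n]^\perp$ for some $n$.
We assume boundedness only where we say so.
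A bounded aisle $\cU$ is \emph{close to noetherian} if $\cW[1]\subseteq\cU\subseteq\cW$ for an aisle $\cW$ with noetherian heart.

\subsection{Constant families and extensions}

\begin{definition}\label{def:main}
Let $\cU\subseteq D^b(X)$ be an aisle and let $S$ be a base. Put
\[\cU_S\coloneqq\susp(p^*\cU)\subseteq D^b(X\times S).\]
\begin{enumerate}
\item We say that $\cU$ \emph{has a constant family over} $S$ if $\cU_S$ is an aisle.
\item An \emph{extension of $\cU$ over $S$} is an aisle $\cW\subseteq D^b(X\times S)$ such that $p^*\cU\subseteq\cW$ and $i_s^*\cW\subseteq\cU$ for all closed points $s\in S$.
\end{enumerate}
\end{definition}

We have $i_s^*\cU_S\subseteq\cU$, so a constant family is an extension. Every extension contains $\cU_S$.
To compare the definition with the usual one, we pass to quasi-coherent complexes.

\begin{theorem}[{\cite[Appendix]{AJS03}, \cite[Theorem 4.5]{SP16}}]\label{thm:generated}
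Let $W$ be a smooth variety and $\cG$ a set of objects of $D^b(W)$.
The smallest full subcategory of $\Dqc(W)$ which contains $\cG$ and is closed under positive shifts, extensions and direct sums is an aisle.
Its right orthogonal in $\Dqc(W)$ is that of $\bigcup_{n\geq0}\cG[n]$, and its intersection with $D^b(W)$ is $\susp(\cG)$.
\end{theorem}

Let $\widehat\cU\subseteq\Dqc(X)$ and $\widehat\cU_S\subseteq\Dqc(X\times S)$ be the aisles generated in this way by $\cU$ and by $p^*\cU$.

\begin{lemma}\label{lem:big}
Let $\cU\subseteq D^b(X)$ be an aisle.
\begin{enumerate}
\item An object $F$ lies in $\widehat\cU_S$ (respectively $\widehat\cU_S^\perp$) if and only if $p_*F$ lies in $\widehat\cU$ (respectively $\widehat\cU^\perp$).
\item For every morphism of bases $\pi\colon S'\to S$, the functor $\pi_*$ is t-exact for $\widehat\cU_{S'}$ and $\widehat\cU_S$.
\item The aisle $\cU$ has a constant family over $S$ if and only if the truncation for $\widehat\cU_S$ preserves $D^b(X\times S)$.
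\end{enumerate}
\end{lemma}

\begin{proof}
By adjunction, $p_*$ sends $\widehat\cU_S^\perp$ to $\widehat\cU^\perp$.
It commutes with direct sums, and $p_*p^*U$ is a direct sum of copies of $U$, so it sends $\widehat\cU_S$ to $\widehat\cU$.
Thus $p_*$ is t-exact. It is conservative because $p$ is affine, and this gives (1).
Statement (2) follows from (1).

If $\cU_S$ is an aisle, then its truncation triangles are also truncation triangles for $\widehat\cU_S$.
The converse in (3) holds because $\widehat\cU_S\cap D^b(X\times S)=\cU_S$.
\end{proof}

The formula in (1) is the one which describes the constant family over an affine base in \cite{Pol07,BLMNPS21}.
So Definition \ref{def:main} agrees with the usual notion, and the known result reads as follows.

\begin{theorem}[{\cite{AP06}, \cite[Theorem 3.3.6]{Pol07}}]\label{thm:AP}
A bounded aisle in $D^b(X)$ which is close to noetherian has a constant family over every base.
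\end{theorem}

\subsection{Perverse coherent t-structures}

\begin{definition}
A \emph{perversity} on a smooth variety $W$ is a function $\fp$ from the scheme points of $W$ to $\ZZ$ such that
\[0\leq\fp(x')-\fp(x)\leq\dim x-\dim x'\qquad\text{whenever } x'\in\overline{\{x\}}.\]
\end{definition}

It is enough to check this when $\dim x'=\dim x-1$.

\begin{theorem}[{\cite[Theorem 3.10]{AB10}}; see also \cite{Kas04}]\label{thm:AB}
For every perversity $\fp$ on $W$, the category
\[\cU^{\fp}\coloneqq\{F\in D^b(W)\mid F_x\in D^{\leq\fp(x)}\text{ for all }x\in W\}\]
is a bounded aisle.
\end{theorem}

We use the notation $\cU^\fp$ for any integer-valued function $\fp$, even if it is not a perversity.

\section{Base change of arbitrary t-structures}

In this section $\cU$ is any aisle in $D^b(X)$. The results therefore also cover t-structures on admissible subcategories.

\subsection{Dependence on the base}

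By Noether normalisation, a base $S$ of dimension $d$ has a finite surjective morphism $\pi\colon S\to\bA^d$.
It is flat because both varieties are smooth.
The trace divided by the degree gives a natural retraction $r\colon\pi_*\pi^*F\to F$ of the unit, for $F\in D^b(X\times\bA^d)$.

\begin{theorem}\label{thm:dimension}
If $\cU$ has a constant family over a base $S$, then it has one over every base $S'$ with $\dim S'\leq\dim S$.
\end{theorem}

\begin{proof}
We use Lemma \ref{lem:big} and write $\tau$ for the truncation functors on quasi-coherent complexes.
Choose $\pi\colon S\to\bA^d$ as above and let $F\in D^b(X\times\bA^d)$.
Then $\tau F$ is a direct summand of $\tau\pi_*\pi^*F=\pi_*\tau\pi^*F$, which is bounded and coherent.
So $\cU$ has a constant family over $\bA^d$.

A Noether normalisation of $S'$ followed by a linear embedding gives a finite morphism $\pi'\colon S'\to\bA^d$.
For $F\in D^b(X\times S')$, the complex $\pi'_*\tau F=\tau\pi'_*F$ is bounded and coherent.
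As $\pi'$ is finite, the same is true of $\tau F$.
\end{proof}

\begin{definition}
The \emph{base change dimension} $\nu(\cU)\in\ZZ_{\geq0}\cup\{\infty\}$ is the supremum of the dimensions of the bases over which $\cU$ has a constant family.
\end{definition}

By Theorem \ref{thm:dimension}, the constant family over $S$ exists if and only if $\dim S\leq\nu(\cU)$.

\subsection{From extensions to constant families}

Our goal here is the following result.

\begin{theorem}\label{thm:rigidity}
If $\cU$ has an extension over some base of dimension $d+1$, then $\nu(\cU)\geq d$.
\end{theorem}

Let $R=\CC[t_0,\dots,t_d]$ with its standard grading and put $\bA\coloneqq\Spec R$.
Let $D^b_{\mathrm{gr}}$ be the bounded derived category of coherent graded $\cO_X\otimes R$-modules.
Forgetting the grading, we also regard its objects as objects of $D^b(X\times\bA)$.
The functors
\[M\mapsto M_j,\qquad M\mapsto M_{>N}\coloneqq\bigoplus_{j>N}M_j,\qquad M\mapsto M_{\leq N}\coloneqq M/M_{>N}\]
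are exact on graded modules, so they are defined on $D^b_{\mathrm{gr}}$.
For $E\in D^b(X)$ let $E\langle j\rangle\coloneqq E\otimes R(-j)$, which is $p^*E$ generated in degree $j$.
We need three facts.
\begin{itemize}
\item The functor $E\mapsto E\langle j\rangle$ is left adjoint to $M\mapsto M_j$.
\item We have $M_j=0$ for $j\ll0$. Hence $M_{\leq N}$ is a finite iterated extension of the objects $i_{0*}M_j$ with $j\leq N$.
\item The object $i_0^*M$ is graded. By the Koszul resolution, $i_0^*(M_{>N})$ lives in degrees greater than $N$. Hence the projection $\epsilon_M\colon M\to M_{\leq N}$ induces an isomorphism on $i_0^*$ in all degrees at most $N$.
\end{itemize}

\begin{proposition}\label{prop:graded}
Let $F\in D^b_{\mathrm{gr}}$. Suppose that there is a morphism $\varphi\colon U\to F$ in $D^b(X\times\bA)$ such that
\begin{enumerate}
\item[(a)] $i_0^*U\in\cU$;
\item[(b)] every morphism from an object of $\cU_{\bA}$ to $F$ factors through $\varphi$.
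\end{enumerate}
Then there is a triangle $V\to F\to C$ in $D^b_{\mathrm{gr}}$ in which $V$ is a finite iterated extension of objects $A\langle j\rangle$ with $A\in\cU$, and $C_j\in\cU^\perp$ for all $j$.
\end{proposition}

Note that $U$ is not assumed to be graded.

\begin{proof}
We construct triangles
\[V^N\xrightarrow{\ v\ }F\longrightarrow C^N\]
in $D^b_{\mathrm{gr}}$ with $(C^N)_j\in\cU^\perp$ for all $j\leq N$.
For $N\ll0$ take $V^N=0$ and $C^N=F$, and put $A_N=0$.
Given the triangle for $N-1$, let $A_N\to(C^{N-1})_N$ be the truncation for $\cU$, and let $C^N$ be the cone of the adjoint morphism $A_N\langle N\rangle\to C^{N-1}$.
This changes nothing in degrees below $N$, and $(C^N)_N\in\cU^\perp$.
Let $V^N$ be the fibre of $F\to C^N$.
The octahedral axiom gives a triangle
\[V^{N-1}\longrightarrow V^N\longrightarrow A_N\langle N\rangle.\]
Therefore $V^N\in\cU_{\bA}$ and $i_0^*V^N=\bigoplus_{j\leq N}A_j$, with $A_j$ in degree $j$.
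It suffices to prove that $A_j=0$ for $j\gg0$. Indeed, the triangles are then eventually constant, and their final value has the required properties.

Fix $N$ and put $K\coloneqq(C^N)_{\leq N}$.
This is a finite iterated extension of objects $i_{0*}B$ with $B\in\cU^\perp$.
If $W\in D^b(X\times\bA)$ satisfies $i_0^*W\in\cU$, then adjunction gives $\Hom(W,K)=\Hom(W,K[-1])=0$.
For such $W$, composition with $v_{\leq N}$ is therefore a bijection
\begin{equation}\label{eq:bijection}
\Hom\bigl(W,(V^N)_{\leq N}\bigr)\longrightarrow\Hom(W,F_{\leq N}).
\end{equation}
By (a) we can take $W=U$, and we obtain $\psi\colon U\to(V^N)_{\leq N}$ with $v_{\leq N}\psi=\epsilon_F\varphi$.
By (b) there is $\alpha\colon V^N\to U$ with $\varphi\alpha=v$. Then
\[v_{\leq N}\psi\alpha=\epsilon_Fv=v_{\leq N}\epsilon_{V^N}.\]
Taking $W=V^N$ in \eqref{eq:bijection}, we conclude that $\psi\alpha=\epsilon_{V^N}$.

The morphism $i_0^*\epsilon_{V^N}$ is an isomorphism in degrees at most $N$, and its source vanishes in all other degrees.
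So it is a split monomorphism, and hence so is $i_0^*\alpha$.
We have shown that $\bigoplus_{j\leq N}A_j$ is a direct summand of $i_0^*U$ for every $N$.
As $X$ is projective, $\End(i_0^*U)$ has finite dimension, and this dimension bounds the number of non-zero $A_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Let $\cW$ be an extension over $S$, where $\dim S=d+1$, and choose a finite surjective morphism $\pi\colon S\to\bA$.
We first check that Proposition \ref{prop:graded} applies to every $F\in D^b_{\mathrm{gr}}$.
Let $u\colon U'\to\pi^*F$ be the truncation for $\cW$, and put
\[U\coloneqq\pi_*U',\qquad\varphi\coloneqq r\circ\pi_*u\colon U\to F.\]
By the projection formula, $i_0^*U\cong p_*(U'\otimes q^*\cO_{\pi^{-1}(0)})$.
This is an iterated extension of objects $i_s^*U'\in\cU$, which proves (a).
Next let $g\colon V\to F$ with $V\in\cU_{\bA}$.
Since $\pi^*V\in\cU_S\subseteq\cW$, we can write $\pi^*g=u\beta$.
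If $\eta$ denotes the unit of the adjunction, then
\[g=r\circ\eta_F\circ g=r\circ\pi_*\pi^*g\circ\eta_V=\varphi\circ\pi_*\beta\circ\eta_V,\]
which proves (b).

Now consider the exact functor
\[\rho\colon D^b_{\mathrm{gr}}\longrightarrow D^b(X\times\bA^d),\qquad M\longmapsto M[t_0^{-1}]_0.\]
It is essentially surjective, because a bounded complex of coherent sheaves on $X\times\bA^d$ extends to $X\times\PP^d$ and is then associated with a complex of coherent graded modules.
Given an object $\rho F$, apply $\rho$ to the triangle $V\to F\to C$ of Proposition \ref{prop:graded}.
We have $\rho(A\langle j\rangle)\cong p^*A$, so $\rho V\in\cU_{\bA^d}$.
The complex $p_*\rho C$ is the colimit of the $C_j$ along multiplication by $t_0$.
Every $A\in\cU$ is compact in $\Dqc(X)$, and therefore
\[\Hom(p^*A,\rho C)=\varinjlim_j\Hom(A,C_j)=0.\]
Thus $\rho C\in\cU_{\bA^d}^\perp$, and $\cU_{\bA^d}$ is an aisle.
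\end{proof}

We will see in Example \ref{ex:sharp} that the conclusion cannot be improved to $\nu(\cU)\geq d+1$.

\subsection{Gluing}

The next statement is the compatibility of recollement \cite{BBD82} with base change from \cite[Section 4.2]{BR21}.
We prove it in a form which also yields the existence of the glued family.

\begin{proposition}\label{prop:gluing}
Let $\cU_1,\cU_2\subseteq D^b(X)$ be aisles with $\Hom(\cU_2,\cU_1[n])=0$ for all $n\in\ZZ$.
Then $\cU\coloneqq\susp(\cU_1\cup\cU_2)$ is an aisle, every $U\in\cU$ fits into a triangle $U_2\to U\to U_1$ with $U_i\in\cU_i$, and
\[\nu(\cU)\geq\min\{\nu(\cU_1),\nu(\cU_2)\}.\]
\end{proposition}

\begin{proof}
Let $S$ be a base over which both aisles have constant families, for example a point.
Since $\Hom(p^*E,p^*E')=\Hom(E,E')\otimes\cO(S)$, we have $\Hom((\cU_2)_S,(\cU_1)_S[n])=0$ for all $n$.
For $F\in D^b(X\times S)$, take the truncation triangles
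\[U_2\to F\to F'\qquad\text{and}\qquad U_1\to F'\to F''\]
for $(\cU_2)_S$ and for $(\cU_1)_S$ respectively.
Both $F'$ and $U_1[1]$ lie in $(\cU_2)_S^\perp$, and hence so does $F''$.
Therefore $F''\in\cU_S^\perp$.
The fibre of $F\to F''$ is an extension of $U_1$ by $U_2$, so $\cU_S$ is an aisle.
If $F\in\cU_S$, then $F''=0$, which gives the triangle in the statement.
\end{proof}

\begin{corollary}\label{cor:exceptional}
For every exceptional collection $E_1,\dots,E_n$ in $D^b(X)$, the category $\susp(E_1,\dots,E_n)$ is an aisle with $\nu=\infty$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:gluing} and induction, it is enough to treat a single object $E$.
The functor $G\mapsto E\boxtimes G$ from $D^b(S)$ to $D^b(X\times S)$ is fully faithful and has a right adjoint.
It identifies $\susp(E)_S$ with $\susp(\cO_S)$, which is the standard aisle because $S$ is smooth and affine.
So the inclusion of $\susp(E)_S$ has a right adjoint.
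\end{proof}

\section{Existence and non-existence of constant families}

\subsection{Curves}

We start with the positive half of Theorem \ref{thm:main}(1).
The t-structures on $\PP^1$ and on elliptic curves were described in \cite{GKR04}. The following direct argument covers every genus.

\begin{theorem}\label{thm:curves}
If $\dim X\leq1$, then every bounded aisle $\cU\subseteq D^b(X)$ has $\nu(\cU)=\infty$.
\end{theorem}

\begin{proof}
On a point, every bounded aisle is a shift of the standard one. So let $X$ be a curve of genus $g$.
Every complex on $X$ is the direct sum of its shifted cohomology sheaves.
Some shift of a vector bundle generating $D^b(X)$ lies in $\cU^\perp$, and hence the cohomological degrees of the objects of $\cU$ are bounded above.
After shifting, we may assume that $\cU\subseteq D^{\leq0}$ and that $\cU$ contains a non-zero sheaf $A$. Put
\[\cM\coloneqq\{B\in\Coh(X)\mid B[1]\in\cU^\perp\}.\]
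This class is closed under extensions and direct summands, and $\Hom(A,B)=\Ext^1(A,B)=0$ for all $B\in\cM$.
If $\cM=0$, then $\cU^\perp\subseteq D^{\geq0}$. In this case $D^{\leq-1}\subseteq\cU\subseteq D^{\leq0}$, and Theorem \ref{thm:AP} applies.

Suppose that $\cM$ contains a non-zero sheaf $B_0$.
We claim that there is a line bundle $L$ with $\Hom(L,B_0)\neq0$ and $\Ext^1(L,\cM)=0$.
If $A$ has positive rank, take a sufficiently negative line bundle $L\subseteq A$; then $\Ext^1(L,-)$ is a quotient of $\Ext^1(A,-)$.
If $A$ is torsion, then Riemann--Roch shows that $\cM$ consists of torsion sheaves, and we take $L=\cO_X$.

Let $U\to L[1]\to V$ be the truncation triangle.
Then $V\in D^{\leq-1}$ and $B\coloneqq H^{-1}(V)$ lies in $\cM$.
For $B'\in\cM$ we have natural isomorphisms
\[\Hom(L,B')\cong\Hom(V,B'[1])\cong\Hom(B,B').\]
So $B\neq0$, and $\Hom(B,-)$ is exact on short exact sequences in $\cM$.
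In particular $\Ext^1(B,B)=0$, and thus $(1-g)\rk(B)^2=\chi(B,B)>0$.
It follows that $X=\PP^1$ and that $\cM$ contains a line bundle $\cO(k)$.
By orthogonality, $A$ is a direct sum of copies of $\cO(k+1)$, and then every sheaf in $\cM$ is a direct sum of copies of $\cO(k)$.

Let $j\geq1$ be maximal with $\cO(k)[j]\in\cU^\perp$; it exists by boundedness.
Then $\cU^\perp\subseteq D^{\geq-j}$, so $\cO(k)[j+1]\in\cU$.
Conversely, let $U\in\cU$ and decompose it as $U_2\to U\to U_1$ with $U_2\in\langle\cO(k+1)\rangle$ and
\[U_1=\bigoplus_i\Hom(U,\cO(k)[i])^\vee\otimes\cO(k)[i].\]
Only the terms with $i\geq j+1$ are non-zero, and therefore $U_2\in D^{\leq0}$.
Hence $\cU=\susp(\cO(k)[j+1],\cO(k+1))$, and we conclude by Corollary \ref{cor:exceptional}.
\end{proof}

\subsection{The threshold for perverse coherent t-structures}

We need three lemmas. The first identifies the only candidate for the constant family.

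\begin{lemma}\label{lem:candidate}
Let $\fp$ be a perversity on $X$ and let $S$ be a base. Then $(\cU^\fp)_S=\cU^{\fp\circ p}$.
\end{lemma}

\begin{proof}
The right-hand side contains $p^*\cU^\fp$ and is closed under positive shifts, extensions and direct summands. This gives one inclusion.

For the other, it suffices to treat an object $G[-a]\in\cU^{\fp\circ p}$ with $G$ a coherent sheaf.
Let $Z\subseteq X$ be the closure of the image of the support of $G$.
We have $\fp\geq a$ at the generic points of $Z$, and hence on all of $Z$.
Give $Z$ a scheme structure for which $G$ is an $\cO_{Z\times S}$-module.
As $S$ is affine, for every $N$ there is an exact sequence
\[0\longrightarrow K\longrightarrow P_N\longrightarrow\cdots\longrightarrow P_0\longrightarrow G\longrightarrow0\]
in which each $P_i$ is a finite direct sum of sheaves $p^*\cO_Z(-n)$.
Since $\cO_Z(-n)[-a]\in\cU^\fp$, the complex $P_\bullet[-a]$ lies in $(\cU^\fp)_S$.
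For large $N$ we have $\Ext^{N+1}(G,K)=0$, because $X\times S$ is smooth.
Then $G$ is a direct summand of $P_\bullet$.
\end{proof}

The second lemma is a variant of the necessity of the weak Cousin condition in \cite{AJS10}.
Here the aisle need not be defined by supports.

\begin{lemma}\label{lem:obstruction}
Let $W$ be a smooth variety, let $\gamma\in W$ and $\gamma'\in\overline{\{\gamma\}}$ with $\dim\gamma'=\dim\gamma-1$, and let $a\in\ZZ$.
No aisle $\cW\subseteq D^b(W)$ has both of the following properties.
\begin{enumerate}
\item $G[-a-2]\in\cW$ for every coherent sheaf $G$ supported on $\overline{\{\gamma'\}}$.
\item $U_\gamma\in D^{\leq a}$ for every $U\in\cW$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\cW$ is such an aisle. After shifting, we may assume that $a=-1$.
Let $\Gamma'\subset\Gamma$ be the reduced closures of $\gamma'$ and $\gamma$.
Put $A=\cO_{W,\gamma'}$ and $B=\cO_{\Gamma,\gamma'}$.
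Then $B$ is a one-dimensional local domain; let $K$ be its field of fractions.

Let $\varphi\colon U\to\cO_\Gamma$ be the truncation. By (2) we have $\varphi_\gamma=0$.
Morphisms between bounded complexes of finite $A$-modules commute with localisation.
So there is $g\in A$, with non-zero image in $B$, such that $g\varphi_{\gamma'}=0$.

Let $\mathcal{J}$ be the sheaf of rational functions on $\Gamma$ which are regular outside $\Gamma'$.
It is quasi-coherent, and its stalk at $\gamma'$ is $K$.
Given $b\in K$, choose a coherent sheaf $\cO_\Gamma\subseteq M\subseteq\mathcal{J}$ with $b\in M_{\gamma'}$, and consider the triangle
\[(M/\cO_\Gamma)[-1]\xrightarrow{\ e\ }\cO_\Gamma\longrightarrow M.\]
By (1), the morphism $e$ factors through $\varphi$, so $ge_{\gamma'}=0$.
Hence multiplication by $g$ on $B$ extends to a linear map $M_{\gamma'}\to B$.
As $M_{\gamma'}\subseteq K$, this map is again multiplication by $g$, and so $gb\in B$.
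We obtain $K=gK\subseteq B$, which is absurd.
\end{proof}

The third lemma supplies the points $\gamma$ and $\gamma'$.

\begin{lemma}\label{lem:graph}
Let $x\in X$ and $x'\in\overline{\{x\}}$ with $\dim x-\dim x'=c\geq2$.
Let $f_1,\dots,f_c$ be a system of parameters of the local ring of $\overline{\{x\}}$ at $x'$.
Let $\gamma\in X\times\bA^{c-1}$ be the generic point of the graph of
\[(f_2/f_1,\dots,f_c/f_1)\colon\overline{\{x\}}\dashrightarrow\bA^{c-1},\]
and let $\gamma'$ be the generic point of $\overline{\{x'\}}\times\bA^{c-1}$.
Then $\gamma'\in\overline{\{\gamma\}}$ and $\dim\gamma'=\dim\gamma-1$.
\end{lemma}

\begin{proof}
Let $(\Lambda,\fm)$ be the local ring in question.
In $\Spec\Lambda[s_2,\dots,s_c]$, the point $\gamma$ is the ideal of relations among the $f_i/f_1$, and $\gamma'$ is the ideal generated by $\fm$.
Homogenising a relation gives a form which vanishes at $(f_1,\dots,f_c)$.
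Its coefficients lie in $\fm$, because a system of parameters is analytically independent \cite[Theorem 14.5]{Mat86}.
This proves the first claim.
Moreover, $\dim\gamma=\dim x$ and $\dim\gamma'=\dim x'+c-1$.
\end{proof}

\begin{definition}
The \emph{gap} of a perversity $\fp$ on $X$ is
\[c(\fp)\coloneqq\min\bigl\{\dim x-\dim x'\ \big|\ x'\in\overline{\{x\}}\text{ and }\fp(x')\geq\fp(x)+2\bigr\},\]
with $c(\fp)=\infty$ if there is no such pair. We always have $c(\fp)\geq2$.
\end{definition}

\begin{theorem}\label{thm:perverse}
For every perversity $\fp$ on $X$ we have $\nu(\cU^\fp)=c(\fp)-2$.
In particular, every integer from $0$ to $\dim X-2$ is the base change dimension of a bounded aisle in $D^b(X)$.
\end{theorem}

\begin{proof}
Put $c=c(\fp)$ and let $S$ be a base with $\dim S\leq c-2$.
If $\xi\in X\times S$ and $\xi'\in\overline{\{\xi\}}$ satisfy $\dim\xi'=\dim\xi-1$, then
\[\dim p(\xi)-\dim p(\xi')\leq\dim\xi-(\dim\xi'-\dim S)=\dim S+1<c.\]
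Hence $\fp(p(\xi'))-\fp(p(\xi))$ is $0$ or $1$, and $\fp\circ p$ is a perversity.
By Lemma \ref{lem:candidate} and Theorem \ref{thm:AB}, the constant family over $S$ exists.

Now let $c$ be finite and $S=\bA^{c-1}$.
Choose a pair $x,x'$ attaining the minimum, and take $\gamma,\gamma'$ as in Lemma \ref{lem:graph}.
The category $(\cU^\fp)_S=\cU^{\fp\circ p}$ has both properties of Lemma \ref{lem:obstruction} for $a=\fp(x)$, so it is not an aisle.

Finally, for $2\leq c\leq\dim X$, let $\fp$ be $0$ at the generic point, $2$ at the points of codimension at least $c$, and $1$ elsewhere.
This is a perversity with gap $c$.
\end{proof}

The large volume limit of \cite[Section 4]{Bay09} is a polynomial stability condition on the heart of the perversity $\fp(x)=-\lfloor\dim x/2\rfloor$.
If $\dim X\geq4$, its gap is $3$, attained by points of dimensions $4$ and $1$.
Theorems \ref{thm:perverse}, \ref{thm:rigidity} and \ref{thm:AP} give the following.

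\begin{corollary}\label{cor:largevolume}
If $\dim X\geq4$, then the t-structure of the large volume limit has $\nu=1$.
It has no extension over any base of dimension at least $3$, and it is not close to noetherian.
\end{corollary}

\subsection{A t-structure without extensions}

Theorem \ref{thm:rigidity} leaves open whether there are extensions over bases of dimension $\nu+1$.
We now show that both answers occur.

\begin{example}\label{ex:sharp}
Let $\dim X\geq2$ and $\fp(x)=\codim x$. Then $c(\fp)=2$, so $\nu(\cU^\fp)=0$.
Nevertheless, $\cU^\fp$ has an extension over every base $S$ of dimension one.
Indeed, put
\[\fp'(\xi)\coloneqq\codim\xi-\codim q(\xi)\qquad\text{for }\xi\in X\times S.\]
Under specialisation $\codim q(\xi)$ grows by at most one, so $\fp'$ is a perversity.
We have $\fp'\geq\fp\circ p$ and $\fp'\circ i_s=\fp$, and therefore $\cU^{\fp'}$ is an extension.
\end{example}

Lowering this perversity along a divisor destroys all extensions.

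\begin{theorem}\label{thm:noextension}
Let $\dim X\geq2$ and let $D\subset X$ be a prime divisor. Define
\[\fp(x)\coloneqq\begin{cases}\codim x-1&\text{if }x\in D,\\ \codim x&\text{if }x\notin D.\end{cases}\]
Then $\cU^\fp$ is a bounded aisle which has no extension over any base of positive dimension.
\end{theorem}

\begin{proof}
When a specialisation lowers the dimension by one, $\fp$ grows by $0$ or by $1$. So $\fp$ is a perversity.

Let $\eta$ be the generic point of $D$, and choose a point $z\notin D$ of codimension $2$.
Then $\fp(\eta)=0$ and $\fp(z)=2$.
Let $f_1,f_2$ be a system of parameters of $\cO_{X,z}$.
On an affine open set containing $z$ and $\eta$, there is a function which vanishes along $D$ but not at $z$.
After multiplying $f_2$ by a high power of it, we may assume that $f_2/f_1$ vanishes along $D$.
Lemma \ref{lem:graph}, applied to the generic point of $X$ and to $z$, gives points $\gamma_0,\gamma_0'\in X\times\bA^1$ with $p(\gamma_0')=z$.
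The closure of $\gamma_0$ also contains $\delta_0\coloneqq(\eta,0)$.

Let $S$ be a base of dimension $d\geq1$.
Regard $\bA^1$ as a coordinate line in $\bA^d$, and choose a finite flat surjection $\pi\colon S\to\bA^d$.
Pick $\gamma'\in X\times S$ over $\gamma_0'$.
By going-down there is a point $\gamma$ over $\gamma_0$ which specialises to $\gamma'$.
By going-up, $\gamma$ also specialises to a point $\delta$ over $\delta_0$.
As $\pi$ is finite, we have $\dim\gamma'=\dim\gamma-1$, and $\delta=i_s(\eta)$ for a closed point $s\in S$.

Suppose that $\cW$ is an extension over $S$.
It contains $(\cU^\fp)_S=\cU^{\fp\circ p}$, and hence it contains $G[-2]$ for every coherent sheaf $G$ supported on $\overline{\{\gamma'\}}$.
On the other hand, every $U\in\cW$ satisfies $(i_s^*U)_\eta\in D^{\leq0}$.
Nakayama's lemma gives $U_\delta\in D^{\leq0}$, and localising further gives $U_\gamma\in D^{\leq0}$.
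This contradicts Lemma \ref{lem:obstruction} with $a=0$.
\end{proof}

\subsection{Gluing along a phantom}

It remains to show that the hypothesis of Theorem \ref{thm:AP} is not necessary.
Let $X$ be the blow-up of $\PP^2$ in ten general points.
Krah \cite{Kra24} constructed an exceptional collection of line bundles $E_1,\dots,E_{13}$ with $\Hom(E_i,E_j)=0$ for $i<j$, such that the component $\cP$ in
\[D^b(X)=\langle E_1,\dots,E_{13},\cP\rangle\]
is non-zero and has $K_0(\cP)=0$.
Let $\pr\colon D^b(X)\to\cP$ be the right adjoint of the inclusion.
The vanishing of the forward morphisms is the hypothesis needed for the following result.

\begin{theorem}[{\cite[Theorems 1.3 and 1.7, and the construction in Section 1.1]{KLP26}}]\label{thm:KLP}
The category
\[\cU^-\coloneqq\{F\in D^{\leq0}\mid\pr(F)\in D^{\leq0}\}\]
is an aisle with $D^{\leq-1}\subseteq\cU^-\subseteq D^{\leq0}$, and $\cU_\cP\coloneqq\cP\cap D^{\leq0}$ is a bounded aisle in $\cP$.
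\end{theorem}

\begin{lemma}\label{lem:phantomfamily}
We have $\nu(\cU_\cP)=\infty$.
\end{lemma}

\begin{proof}
Let $S$ be a base. By Theorem \ref{thm:AP}, $\cU^-_S$ is an aisle; let $\tau$ be its truncation functor.
By base change for semiorthogonal decompositions \cite[Section 5]{Kuz11}, the inclusion of the thick subcategory $\cP_S$ generated by $p^*\cP$ has a right adjoint $\pr_S$, and $\pr_S p^*\cong p^*\pr$.
From $\pr(\cU^-)=\cU_\cP\subseteq\cU^-$ we get
\[\pr_S(\cU^-_S)\subseteq(\cU_\cP)_S\subseteq\cU^-_S\cap\cP_S.\]
For $V\in(\cU_\cP)_S$ and $F\in D^b(X\times S)$, it follows that
\[\Hom(V,\pr_S\tau F)=\Hom(V,\tau F)=\Hom(V,F).\]
So $\pr_S\tau$ is right adjoint to the inclusion of $(\cU_\cP)_S$.
\end{proof}

The next lemma is due to Yeqin Liu \cite{Liu25}. We recall the short argument.

\begin{lemma}\label{lem:liu}
No bounded t-structure on $\cP$ has a noetherian heart.
\end{lemma}

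\begin{proof}
Suppose that $\cH$ is such a heart.
As a Serre subcategory of itself, it is generated by one object, the sum of the cohomology objects of a classical generator of $\cP$.
By Zorn's lemma, $\cH$ has a maximal proper Serre subcategory.
The quotient is noetherian and non-zero, so it contains a simple object.
By maximality, all of its objects have finite length.
The length is then a non-zero homomorphism from $K_0(\cH)=K_0(\cP)=0$ to $\ZZ$, a contradiction.
\end{proof}

We now extend $\cU_\cP$ to a bounded aisle in $D^b(X)$.
As in \cite[Section 4.2]{BR21}, we shift the other component far enough for the gluing condition of Collins and Polishchuk \cite{CP10} to hold.
Let $\lambda\colon D^b(X)\to\cP$ be the left adjoint of the inclusion, and choose $m$ such that $\lambda(E_i)[m]\in\cU_\cP$ for all $i$. Put
\[\cB\coloneqq\susp(E_1,\dots,E_{13}),\qquad\cU\coloneqq\susp\bigl(\cB[m+3]\cup\cU_\cP\bigr).\]

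\begin{theorem}\label{thm:phantom}
The category $\cU$ is a bounded aisle in $D^b(X)$ with $\nu(\cU)=\infty$, and it is not close to noetherian.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:gluing}, Corollary \ref{cor:exceptional} and Lemma \ref{lem:phantomfamily}, $\cU$ is an aisle with $\nu(\cU)=\infty$.
Let $F\in D^b(X)$ and let $n$ be large.
The components of $F$ in the semiorthogonal decomposition lie in $\cU[-n]$, and hence so does $F$.
Moreover, $\Hom(\cU_\cP[n],F)=\Hom(\cU_\cP[n],\pr F)=0$ and $\Hom(\cB[m+3+n],F)=0$.
So $\cU$ is bounded.

Suppose that $\cW[1]\subseteq\cU\subseteq\cW$ for an aisle $\cW$ with noetherian heart $\cH$.
Then $\cW$ is bounded and $\cH\subseteq\cU[-1]\cap\cU[1]^\perp$.
Let $F\in\cH$ and consider the triangle
\[\pr F\longrightarrow F\longrightarrow B\longrightarrow\pr F[1].\]
By Proposition \ref{prop:gluing} we have $B\in\cB[m+2]$, and by adjunction $\pr F\in\cU_\cP[1]^\perp$.
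For $n\geq m+2$, the choice of $m$ gives
\[\Hom(E_i[n],\pr F[1])=\Hom(\lambda(E_i)[n-1],\pr F)=0.\]
Hence the triangle splits, and $\pr F\in\cH$.

As $\cW$ is bounded, it follows that $\pr$, viewed as an endofunctor of $D^b(X)$, is t-exact for $\cW$.
If $F\in\cP$, then $\pr$ carries the truncation triangle of $F$ to a truncation triangle of $\pr F=F$.
So the truncations of $F$ lie in $\cP$, and $\cW$ restricts to a bounded t-structure on $\cP$.
Its heart $\cH\cap\cP$ is a full exact abelian subcategory of $\cH$, and is therefore noetherian.
This contradicts Lemma \ref{lem:liu}.
\end{proof}

\end{document}
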